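\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\arccot}{arccot}

\begin{document}
\title[Bounds on all spectral gaps]{Optimal bounds on all spectral gaps with single-well potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal lower bound for every difference of Dirichlet eigenvalues of
\[
-u''+V(x)u=\lambda u,\qquad x\in[0,\pi],
\]
when $V$ is a single-well potential with its minimum in an arbitrary position:
\[
\lambda_n-\lambda_1>n(n-1),\qquad
\lambda_n-\lambda_m>(n-m)(n-m-1)\quad(2\le m<n).
\]
In particular the infimum of the fundamental gap is $2$. This corrects the published value $2.04575\dots$, which is not a lower bound. We also find the rate at which the infimum is approached by potentials of bounded height, and the infimum of the fundamental gap for every pair of separated boundary conditions.
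\end{abstract}

\maketitle

\section{Introduction}

This article concerns the eigenvalues $\lambda_1<\lambda_2<\cdots$ of
\begin{equation}\label{eP}
H(V)u:=-u''+V(x)u=\lambda u,\qquad x\in[0,\pi],
\end{equation}
where $V$ is real and integrable. The boundary conditions are
\begin{equation}\label{bc}
u'(0)=\alpha u(0),\qquad u'(\pi)=-\beta u(\pi),\qquad \alpha,\beta\in(-\infty,\infty].
\end{equation}
The value $\infty$ stands for the Dirichlet condition, which is meant unless we say otherwise. We call $V$ a \emph{single-well} potential if it is nonincreasing on $(0,a)$ and nondecreasing on $(a,\pi)$ for some \emph{transition point} $a\in[0,\pi]$. The difference $\Gamma=\lambda_2-\lambda_1$ is the \emph{fundamental gap}.

Ashbaugh and Benguria \cite{AB} proved that $\Gamma\ge3$ for symmetric single-well potentials, and Lavine \cite{Lav} proved the same for convex potentials. Horv\'ath \cite{Hor} replaced symmetry by the assumption $a=\pi/2$, and Yu and Yang \cite{YY} admitted other transition points under an extra condition. Neumann and Robin versions of these theorems are due to Cheng, Kung, Law and Lian \cite{CKLL}, Andrews, Clutterbuck and Hauer \cite{ACH}, and Ashbaugh and Kielty \cite{AK}. For higher eigenvalues, Horv\'ath and Kiss \cite{HK} proved the ratio bound $\lambda_n/\lambda_m\le n^2/m^2$, $n>m$, for nonnegative single-well potentials. We know of no earlier sharp lower bound on the higher differences in this class.

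The closest work is that of El Allali and Harrell \cite{EH}, who removed all restrictions on $a$. They showed that among single-well potentials with $0\le V\le M$ the gap is minimized by a step function, and stated that the infimum over all $M$ is $(\theta/\pi)^2=2.04575\dots$, where $\theta$ is the first positive root of $\tan\theta=\theta$. That constant has since been quoted in \cite{AK,AEH}, but it is too large. The short computation leading to \eqref{upper} below shows that
\begin{equation}\label{counter}
V=M\chi_{(0,\,99\pi/100)},\quad M=50^2-\left(\tfrac{50}{99}\right)^2
\quad\Longrightarrow\quad \Gamma<2\left(\tfrac{100}{99}\right)^2<2.041 .
\end{equation}
The proof of \cite[Theorem 3.1]{EH} (we refer to the arXiv version) excludes the possibility that $\lambda_1>M$, and therefore retains only one root of its critical equation $y_1(y_1-1/\pi)=0$. The minimum is at the other root, where a narrow well next to an end point imitates a Neumann condition.

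Our main result, Theorem \ref{main}, gives the correct constant as the first case of a complete answer for Dirichlet conditions:
\[
\inf_{V\text{ single-well}}(\lambda_n-\lambda_m)=
\begin{cases}
n(n-1), & 1=m<n,\\
(n-m)(n-m-1), & 2\le m<n,
\end{cases}
\]
and no infimum is attained. Theorem \ref{height} shows that the least fundamental gap under the constraint $0\le V\le M$ is $2+M^{-1/2}+o(M^{-1/2})$. Theorem \ref{robin} determines the infimum of $\Gamma$ for all boundary conditions \eqref{bc}; for Neumann conditions it is $0.9392\dots$.

As in \cite{AHS,EH}, we first obtain a minimizer by compactness and then study it by first-order perturbation. The usual next step relies on the fact, from \cite{AB}, that the squares of the first two eigenfunctions cross at most twice. This fails for higher eigenfunctions. We use instead a quantity that is constant along a minimizer, and show that it is incompatible with the existence of a first point at which the potential varies.

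\section{Classes of potentials}

\begin{defi}
$\mathcal S$ is the set of integrable single-well functions on $(0,\pi)$, identified when equal a.e. For $0<M<\infty$, $\mathcal S_M:=\{V\in\mathcal S:0\le V\le M\}$.
\end{defi}

We recall some standard facts; see \cite[Chapter 4]{Zet}. A nontrivial solution of $y''+qy=0$ on $[0,L]$ has Pr\"ufer coordinates $y=R\sin\theta$, $y'=R\cos\theta$. For fixed $\theta(0)$, the angle $\theta(L)$ is a $C^1$ function of $q\in L^1$, with differential
\begin{equation}\label{dtheta}
\delta\theta(L)=R(L)^{-2}\int_0^L y^2\,\delta q\,dx .
\end{equation}
The eigenvalues of \eqref{eP} are $C^1$ functions of $V\in L^1$ and of the angles $\arccot\alpha$, $\arccot\beta\in[0,\pi)$. For the normalized eigenfunctions $u_j$ we have the Feynman--Hellmann formulas
\begin{equation}\label{FH}
\delta\lambda_j=\int_0^\pi u_j^2\,\delta V\,dx,\qquad
\frac{\partial\lambda_j}{\partial(\arccot\beta)}=-u_j(\pi)^2-u_j'(\pi)^2,
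\end{equation}
and likewise at $0$. With Dirichlet conditions, the number of eigenvalues below $\lambda$ equals the number of interior zeros of a nontrivial solution that vanishes at $0$.

When studying $\lambda_n-\lambda_m$ we write $u=u_m$ and $v=u_n$, both positive near $0$, and put $k=n-m$, $\omega^2=\lambda_n-\lambda_m$ and $q=\lambda_m-V$. Then
\begin{equation}\label{pair}
u''+qu=0,\qquad v''+(q+\omega^2)v=0,
\end{equation}
and, where $u\neq0$, the quotient $f=v/u$ satisfies
\begin{equation}\label{quot}
u^2f'=uv'-u'v=-\omega^2\int_0^xuv\,ds .
\end{equation}
By Sturm's comparison theorem, $\theta_v-\theta_u$ stays strictly above any multiple of $\pi$ that it has reached. It runs from $0$ to $k\pi$, so the Wronskian in \eqref{quot} vanishes at exactly $k+1$ points
\begin{equation}\label{yj}
0=y_0<y_1<\dots<y_k=\pi
\end{equation}
(cf.\ \cite{GST}). On $[y_i,y_j]$, $u$ and $v$ are eigenfunctions of one separated boundary problem, with indices that differ by $j-i$.

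The following proposition reduces our problems to bounded potentials. Part (1) is as in \cite[\S2]{EH}.

\begin{prop}\label{exist}
Fix $n\geq2$ and any boundary conditions \eqref{bc}.
\begin{enumerate}
\item $\lambda_n-\lambda_1$ attains its minimum on $\mathcal S_M$.
\item Its infimum over $\mathcal S$ is the infimum of these minima over $M$.
\item If the infimum over $\mathcal S$ is attained at $V$, then $V$ is bounded.
\end{enumerate}
\end{prop}

\begin{proof}
By Helly's selection theorem, applied on both sides of a limit of transition points, $\mathcal S_M$ is compact in $L^1$. This gives (1). The truncations $\max\{-N,\min\{V,N\}\}$ belong to $\mathcal S$ and converge to $V$ in $L^1$, and adding a constant changes no gap. This gives (2).

For (3), suppose that $V$ is unbounded on $(0,a)$; the other side is similar. Then $V(0+)=\infty$ or $V(a-)=-\infty$. Accordingly let $P=(V-N)_+\chi_{(0,a)}$ or $P=(-V-N)_+\chi_{(0,a)}$. For large $N$, $P\not\equiv0$ is supported in an arbitrarily small one-sided neighborhood of $0$ or $a$. There $v^2-u^2$ has a fixed strict sign, because $f$ is strictly monotone between consecutive points \eqref{yj}. Since $V+\kappa P\in\mathcal S$ for $|\kappa|<1$, formula \eqref{FH} contradicts minimality.
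\end{proof}

For monotone functions the first-order condition takes the following form. A nondecreasing $q:(0,L)\to[c,d]$, where $c<d$, can be written a.e.\ as
\begin{equation}\label{nu}
q(x)=c+(d-c)\,\nu([0,x]),
\end{equation}
where $\nu$ is a probability measure on $[0,L]$. It has an atom at $0$ if $q(0+)>c$, and an atom at $L$ if $q(L-)<d$.

\begin{lemma}\label{support}
Let $\Phi\in C^1[0,L]$. If $q$ maximizes $\int_0^Lq\,\Phi'dx$ among the functions \eqref{nu}, then $\Phi$ attains its minimum over $[0,L]$ at every point of $\supp\nu$.
\end{lemma}

\begin{proof}
By Fubini's theorem the integral equals $d\,\Phi(L)-c\,\Phi(0)-(d-c)\int\Phi\,d\nu$.
\end{proof}

\section{Characterization of optimizers}

We begin with monotone potentials, leaving the boundary condition free at the end where the potential is lowest. The other results are built on this case.

\subsection{The class of monotone potentials}

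\begin{theorem}\label{mono}
Let $V$ be integrable and nonincreasing on $(0,L)$. Impose the Dirichlet condition at $0$ and any Dirichlet, Neumann or Robin condition at $L$. Then for all $m,k\ge1$,
\[
\lambda_{m+k}-\lambda_m\ge k(k+1)\frac{\pi^2}{L^2}.
\]
For bounded $V$, equality holds if and only if $V$ is constant, $m=1$, and the condition at $L$ is Neumann.
\end{theorem}

\begin{proof}
By truncation we may assume that $V$ is bounded. Fix $K$ larger than both $\sup|\lambda_m-V|$ and $\pi^2/L^2$, and let $\mathcal Q$ be the set of nondecreasing functions $q:(0,L)\to[-K,K]$. It is convex, and compact in $L^1$.

For $q\in\mathcal Q$ and $\omega>0$, let $u,v$ solve \eqref{pair} with $\theta_u(0)=\theta_v(0)=0$. The difference $\theta_v(L)-\theta_u(L)$ increases from $0$ to $\infty$ with $\omega$, so it equals $k\pi$ for exactly one value $\omega(q)$. For $q=\lambda_m-V$ we have $\omega(q)^2=\lambda_{m+k}-\lambda_m$. By \eqref{dtheta} and the implicit function theorem, $\omega(q)$ is a $C^1$ function of $q$. We shall show that its only minimizer in $\mathcal Q$ is the constant $\pi^2/(4L^2)$.

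\smallskip
\emph{Step 1: first-order conditions.} Let $q$ be a minimizer. Scale $u$ and $v$ by positive factors so that $R_u(L)=R_v(L)$, which means that
\begin{equation}\label{end}
\bigl(v(L),v'(L)\bigr)=\pm\bigl(u(L),u'(L)\bigr).
\end{equation}
Put $\Phi(x)=\int_0^x(v^2-u^2)\,ds$. By \eqref{dtheta},
\[
\delta(\omega^2)\int_0^Lv^2dx=-\int_0^L\Phi'\,\delta q\,dx .
\]
Hence Lemma \ref{support} applies with $[c,d]=[-K,K]$, and $\Phi$ is minimal on $\supp\nu$. In particular $v^2=u^2$ on the support of $dq$ in $(0,L)$. The function of bounded variation
\[
E:=v'^2-u'^2+(q+\omega^2)v^2-qu^2
\]
satisfies $dE=(v^2-u^2)\,dq=0$ on $(0,L)$. By \eqref{end}, therefore,
\begin{equation}\label{E}
E\equiv\omega^2u(L)^2 .
\end{equation}

By \eqref{quot}, $f$ is positive and strictly decreasing near $0$, so $v^2\ne u^2$ on some interval $(0,\epsilon)$. Thus there is a largest $t\in(0,L]$ such that $q$ equals a constant $q_0$ on $(0,t)$. If $t<L$ or $q_0<K$, then $t\in\supp\nu$. In all cases $v(t)^2=u(t)^2$.

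When $u(t)\ne0$, put $z=u'(t)/u(t)$ and $\zeta=v'(t)/v(t)$. We claim that
\begin{equation}\label{order}
\zeta\ge z,\qquad\text{with equality only if }t=L .
\end{equation}
For $t=L$ we have $\zeta=z$ by \eqref{end}. For $t<L$, minimality of $\Phi(t)$ gives $0\le\Phi''(t)=2u(t)^2(\zeta-z)$. If equality held, then $f(t)^2=1$ and $f'(t)=0$. The equation $(u^2f')'=-\omega^2u^2f$ would then make $f^2<1$, and so $\Phi'<0$, just to the right of $t$. This proves \eqref{order}.

We shall also use the following identities. If $y=C\sin sx$ with $s>0$, and $w=y'(t)/y(t)$ is finite, then
\begin{equation}\label{sine}
C^2=y(t)^2\Bigl(1+\frac{w^2}{s^2}\Bigr),\qquad
\int_0^ty^2dx=\frac{y(t)^2}{2}\Bigl(t-\frac{w(1-tw)}{s^2}\Bigr).
\end{equation}

\smallskip
\emph{Step 2: $q_0>0$.} Suppose that $q_0\le0$. Then $t\in\supp\nu$, so $\Phi(t)\le\Phi(0)=0$. On $(0,t]$ the function $u$ is positive and convex, whence
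\[
tz\ge1,\qquad \int_0^tu^2dx\le \tfrac13\,t\,u(t)^2 .
\]
The function $v$ must vanish in $(0,t)$, since otherwise \eqref{quot} gives $\zeta<z$. So $q_0+\omega^2>0$ and \eqref{sine} applies to $v$. As $t\zeta\ge tz\ge1$, we get $\int_0^tv^2dx\ge \frac12t\,v(t)^2$. Hence $\Phi(t)>0$, a contradiction.

\smallskip
\emph{Step 3: comparison of amplitudes.} Write $q_0=p^2$ and $q_0+\omega^2=r^2$, where $0<p<r$. On $(0,t)$ we have $u=A\sin px$ and $v=B\sin rx$ with $A,B>0$. Since $q$ is positive and nondecreasing,
\[
d\bigl(u^2+u'^2/q\bigr)=u'^2\,d(1/q)\le0,
\]
and so $u(L)^2\le A^2$. Evaluating \eqref{E} on $(0,t)$ gives $r^2B^2-p^2A^2\le(r^2-p^2)A^2$, that is,
\begin{equation}\label{BA}
B\le A .
\end{equation}
Because $q_0>-K$, the measure $\nu$ has an atom at $0$, and therefore $\Phi\ge0$ on $[0,L]$. If the point $x=3\pi/(4p)$ lay in $(0,t]$, we would have
\[
2\Phi(x)\le B^2\Bigl(x+\frac1{2r}\Bigr)-A^2\Bigl(x+\frac1{2p}\Bigr)<0 .
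\]
Hence $pt<3\pi/4$. It follows that $u(t)>0$ and $tz=pt\cot pt<1$. It also follows that $q_0<K$ if $t=L$. Thus $t\in\supp\nu$ in either case, and $\Phi(t)=0$.

\smallskip
\emph{Step 4: $t=L$.} By \eqref{sine}, the relations $\Phi(t)=0$ and \eqref{BA} read
\begin{equation}\label{two}
\frac{\zeta(1-t\zeta)}{r^2}=\frac{z(1-tz)}{p^2},\qquad \frac{|\zeta|}{r}\le\frac{|z|}{p}.
\end{equation}
Suppose that $z>0$. Both sides of the equation in \eqref{two} are then positive, and \eqref{order} gives $0<1-t\zeta\le1-tz$. So $\zeta/r^2\ge z/p^2$, which contradicts the inequality in \eqref{two} because $r>p$. Hence $z\le0$, and \eqref{two} can be rearranged as
\[
\frac{\zeta-z}{r^2}+|z|\Bigl(\frac1{p^2}-\frac1{r^2}\Bigr)
=t\Bigl(\frac{\zeta^2}{r^2}-\frac{z^2}{p^2}\Bigr)\le0 .
\]
Both terms on the left are nonnegative, so $\zeta=z=0$. By \eqref{order}, $t=L$.

Thus $q$ is constant, $pL=\pi/2$ and $rL=(k+\frac12)\pi$, so the minimum of $\omega^2$ is $k(k+1)\pi^2/L^2$. Finally, $\lambda_m-V\equiv\pi^2/(4L^2)$ holds exactly in the stated case of equality.
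\end{proof}

\subsection{The class of single-well potentials}

\begin{theorem}\label{main}
Let $V\in\mathcal S$, with any transition point, and impose Dirichlet conditions. Then
\begin{enumerate}
\item $\lambda_n-\lambda_1>n(n-1)$ for every $n\ge2$; in particular $\Gamma>2$;
\item $\lambda_n-\lambda_m>(n-m)(n-m-1)$ whenever $2\le m<n$.
\end{enumerate}
For each pair of indices, the right side is the infimum of the left side over $\mathcal S$.
\end{theorem}

For part (1) we need two lemmas. In both of them $u=u_1$, $v=u_n$ and $k=n-1$, and $x_1<\dots<x_k$ are the interior zeros of $v$.

\begin{lemma}\label{structure}
Impose any boundary conditions \eqref{bc}, and let $V$ minimize $\lambda_n-\lambda_1$ in $\mathcal S_M$. Then either $V$ is monotone, or $n\ge3$ and $V$ is constant on each of $(0,x_1)$ and $(x_k,\pi)$.
\end{lemma}

\begin{proof}
Suppose that $V$ is not monotone, and let $a\in(0,\pi)$ be a transition point. By \eqref{quot}, $f$ decreases strictly to $0$ on $(0,x_1]$. So there is $\xi\in[0,x_1)$ with $v^2>u^2$ on $(0,\xi)$ and $v^2<u^2$ on $(\xi,x_1]$.

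Put $a'=\min\{a,x_1\}$ and $\xi'=\min\{\xi,a'\}$. Let $c=V(\xi'-)$ if $\xi'>0$, and $c=V(0+)$ otherwise. Let $P$ equal $c$ on $(0,a')$ and $V$ elsewhere. Then $P\in\mathcal S_M$ has transition point $a$, so the segment from $V$ to $P$ lies in $\mathcal S_M$. Moreover $(P-V)(v^2-u^2)\le0$. By \eqref{FH} and minimality, $V=c$ on $(0,a')$.

Suppose that $a<x_1$. Since $V$ is not monotone, $0\le V(a+)<c$. If $a\le\xi$, then for small $\kappa>0$ the potential $V-\kappa\chi_{(0,a)}$ lies in $\mathcal S_M$ and has a smaller gap. If $a>\xi$, replace $V$ by $c$ on $(a,a+\epsilon)$. The new potential lies in $\mathcal S_M$, and the gap changes by
\[
\epsilon\,\bigl(c-V(a+)\bigr)\bigl(v(a)^2-u(a)^2\bigr)+o(\epsilon),
\]
which is negative for small $\epsilon$. Both cases contradict minimality.

Hence $a\ge x_1$, and $V$ is constant on $(0,x_1)$. By reflection it is constant on $(x_k,\pi)$ as well. If $n=2$, this would make $V$ monotone.
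\end{proof}

\begin{lemma}\label{crude}
Impose Dirichlet conditions. If $V\in\mathcal S_M$ is constant on each of $(0,x_1)$ and $(x_k,\pi)$, then $\lambda_n-\lambda_1>(n-\frac12)^2$.
\end{lemma}

\begin{proof}
We first check that $u$ is log-concave; see \cite{Read} for a similar fact on the line. The function $F=u'^2+qu^2$ satisfies $dF=u^2dq$, so it is nondecreasing on $(0,a)$ and nonincreasing on $(a,\pi)$. Its limits at $0$ and $\pi$ are positive, and hence $F>0$. Thus $z:=u'/u$ satisfies $z'=-F/u^2<0$ a.e.

Next we estimate $x_k-x_1$, in the spirit of the Payne--Weinberger inequality for log-concave weights \cite{PW}. Write $f=\varrho\cos\psi$ and $f'=-\omega\varrho\sin\psi$ with $\varrho>0$. From $f''+2zf'+\omega^2f=0$ we get $\psi'=\omega-z\sin2\psi$. In particular $\psi'=\omega$ at the zeros of $f$, so $\psi(x_k)-\psi(x_1)=(k-1)\pi$. Furthermore,
\[
\Bigl(\psi+\frac z\omega\sin^2\psi\Bigr)'
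=\omega-\frac{z^2}{\omega}\sin^22\psi+\frac{z'}{\omega}\sin^2\psi\le\omega .
\]
Integrating from $x_1$ to $x_k$, where $\sin^2\psi=1$, we obtain
\begin{equation}\label{brackets}
\omega\pi\ge(k-1)\pi+\Bigl[\omega x_1-\frac{z(x_1)}\omega\Bigr]+\Bigl[\omega(\pi-x_k)+\frac{z(x_k)}\omega\Bigr].
\end{equation}

On $(0,x_1)$, $v$ is a multiple of $\sin(\pi x/x_1)$. With $w=\omega x_1$ and $s=\pi^2-w^2$, we therefore have $q=s/x_1^2$ there, and
\[
x_1z(x_1)=\sqrt s\cot\sqrt s=1-\sum_{j\ge1}\frac{2s}{j^2\pi^2-s}
\le1-\sum_{j\ge1}\frac{2s}{j^2\pi^2}=1-\frac s3 .
\]
This is valid for all real $s<\pi^2$. The first bracket in \eqref{brackets} is thus at least
\[
w-\frac{1-s/3}{w}=\frac{2w}3+\frac{\pi^2-3}{3w}\ge\frac23\sqrt{2(\pi^2-3)}>\frac{3\pi}4,
\]
where the last inequality is equivalent to $\pi^2>384/47$. By reflection the same holds for the second bracket. Hence $\omega>k+\frac12$.
\end{proof}

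\begin{proof}[Proof of Theorem \ref{main}]
\emph{Inequality (1).} Let $V$ minimize $\lambda_n-\lambda_1$ in $\mathcal S_M$. If $V$ is monotone, reflect it if necessary and apply Theorem \ref{mono}. The inequality is strict because both boundary conditions are Dirichlet. If $V$ is not monotone, Lemmas \ref{structure} and \ref{crude} give $\lambda_n-\lambda_1>(n-\frac12)^2>n(n-1)$. So (1) holds for bounded potentials. By Proposition \ref{exist}(2) it holds non-strictly on $\mathcal S$, and Proposition \ref{exist}(3) excludes equality.

\smallskip
\emph{Inequality (2).} Choose $j$ in \eqref{yj} with $y_j\le a\le y_{j+1}$, and put $i=k-1-j$. Apply Theorem \ref{mono} on $[0,y_j]$ and, after reflection, on $[y_{j+1},\pi]$. This gives
\[
\omega y_j\ge\pi\sqrt{j(j+1)},\qquad \omega(\pi-y_{j+1})\ge\pi\sqrt{i(i+1)},
\]
where the estimates are trivial if $j=0$ or $i=0$, respectively. Since $y_j<y_{j+1}$,
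\[
\omega>\sqrt{j(j+1)}+\sqrt{i(i+1)}\ge\sqrt{(i+j)(i+j+1)}=\sqrt{k(k-1)} .
\]

\smallskip
\emph{Sharpness of (1).} For $0<b<\pi/2$ let $\ell=\pi-b$, $h=\pi/(2\ell)$ and $p=\pi/(2b)$, and define
\[
U_b=-h^2\ \text{ on }(0,\ell),\qquad U_b=-p^2\ \text{ on }(\ell,\pi).
\]
The function equal to $\sin hx$ on $(0,\ell)$ and to $\cos p(x-\ell)$ on $(\ell,\pi)$ is a positive eigenfunction, so $\lambda_1(U_b)=0$.

Now let $\mu=n(n-1)\pi^2/\ell^2$ with $n\ge2$. At energy $\mu$, the solution vanishing at $0$ is $\sin\bigl((n-\frac12)\pi x/\ell\bigr)$ on $(0,\ell)$, where it has $n-1$ zeros. It continues as $\pm\cos\bigl(\sqrt{p^2+\mu}\,(x-\ell)\bigr)$, which vanishes again before $\pi$. Therefore
\begin{equation}\label{upper}
\lambda_n(U_b)-\lambda_1(U_b)<n(n-1)\frac{\pi^2}{(\pi-b)^2}.
\end{equation}
Letting $b\to0$ proves that (1) is sharp. Taking $n=2$ and $b=\pi/100$, and adding $p^2$ to the potential, gives \eqref{counter}.

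\smallskip
\emph{Sharpness of (2).} For $N>p$, form a single-well potential from three consecutive pieces:
\begin{itemize}
\item $U_b$ on $(0,\pi)$;
\item the constant $-N^2$ on an interval of length $(m-\frac54)\pi/N$;
\item the constant $-p^2$ on an interval of length $2b$.
\end{itemize}
Let $\mu_1\le\mu_2\le\cdots$ be the Dirichlet eigenvalues of the first and third pieces, listed together. Both pieces have lowest eigenvalue $0$. With \eqref{upper} this gives
\[
\mu_1=\mu_2=0,\qquad \mu_{k+1}\le\lambda_k(U_b)\le k(k-1)\pi^2/\ell^2 .
\]

Fix $\lambda\notin\{\mu_j\}$ and let $y$ be a nontrivial solution at energy $\lambda$ with $y(0)=0$. Then $y(\pi)\ne0$, so as $N\to\infty$, $y$ is a multiple of $\cos\bigl(N(x-\pi)+o(1)\bigr)$ on the middle piece. It has exactly $m-1$ zeros there, and it leaves that piece with $y'/y\sim N\to+\infty$. For large $N$ it therefore has as many zeros on the third piece as the solution that vanishes at the left end of that piece. Hence the number of eigenvalues below $\lambda$ is eventually $m-1+\#\{j:\mu_j<\lambda\}$.

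It follows that $\lambda_{m-1+j}\to\mu_j$ for each $j\ge1$, and so $\lambda_{m+k}-\lambda_m\to\mu_{k+1}$. The total length tends to $\pi+2b$. Rescaling it to $\pi$ and then letting $b\to0$ completes the proof.
\end{proof}

\begin{rems}
1. Among monotone potentials with Dirichlet conditions, the infimum of $\lambda_{m+k}-\lambda_m$ is $k(k+1)$ for every $m$. The lower bound is Theorem \ref{mono}. For sharpness, repeat the proof of \eqref{upper} with $p=(m-\frac12)\pi/b$.

2. Suppose that a single-well $V$ is bounded below and finite inside the interval, but not integrable at the ends. Then both inequalities of Theorem \ref{main} still hold with $\ge$, by monotone convergence of the quadratic forms of $H(\min\{V,N\})$.
\end{rems}

\subsection{Potentials of bounded height}

Let $\Gamma_\star(M)$ be the minimum of the Dirichlet fundamental gap on $\mathcal S_M$. The first assertion below is due to El Allali and Harrell \cite{EH}; we include a short proof. The asymptotic formulas replace theirs.

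\begin{theorem}\label{height}
Up to reflection, every minimizer of $\Gamma$ in $\mathcal S_M$ has the form $M\chi_{(0,\pi-b)}$ with $0<b<\pi$. As $M\to\infty$, for any choice of minimizers,
\[
b\sim\frac{\pi}{2\sqrt M},\qquad \lambda_1-M\to\frac14,\qquad
\Gamma_\star(M)=2+\frac1{\sqrt M}+o\Bigl(\frac1{\sqrt M}\Bigr).
\]
\end{theorem}

\begin{proof}
By Lemma \ref{structure} we may take the minimizer $V$ to be nonincreasing. By \eqref{FH}, Lemma \ref{support} applies to $-V$, with $[c,d]=[-M,0]$ and $\Phi(x)=\int_0^x(v^2-u^2)\,ds$. Here $\Phi(0)=\Phi(\pi)=0$.

If $V$ were constant, $\nu$ would be supported in $\{0,\pi\}$, although $\Phi=\sin2x\,(1-\cos2x)/(2\pi)$ takes negative values. So $\Phi$ has an interior minimum at some $\ell\in\supp\nu$. As $f$ is strictly decreasing, $\ell$ is the unique point where $f=-1$, and $\Phi(\ell)<\Phi(\pi)=0$. Hence $\nu=\delta_\ell$ and $V=M\chi_{(0,\ell)}$, and the zero of $v$ lies in $(0,\ell)$.

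Put $b=\pi-\ell$. The position of the zero of $v$ gives $\lambda_2>M$ and $b\sqrt{\lambda_2}<\pi$. Also $\lambda_2\le M+4$, and $\Gamma_\star(M)\to2$ by Theorem \ref{main}. So $b=O(M^{-1/2})$, and $\lambda_1-M$ and $\lambda_2-M$ are bounded.

Let $\Lambda_j(\ell,\tau)$ be the eigenvalues of $-d^2/dx^2$ on $(0,\ell)$ with $y(0)=0$ and $y'(\ell)=-\tau y(\ell)$. Then for $j=1,2$,
\[
\lambda_j-M=\Lambda_j(\ell,\tau_j),\qquad \tau_j=T(\lambda_j),\qquad T(\lambda):=\sqrt\lambda\cot(b\sqrt\lambda),
\]
and on $[\lambda_1,\lambda_2]$ we have
\begin{equation}\label{Tprime}
T'=-\frac b2+\frac{T(1-bT)}{2\lambda}.
\end{equation}
Thus $|T'|\le CM^{-1/2}(1+T^2)$, and $\arctan\tau_1-\arctan\tau_2\to0$. The numbers $\tau_1$ are bounded below because $\lambda_1-M$ is. Any common limit point $\tau\in(-\infty,\infty]$ of $\tau_1$ and $\tau_2$ satisfies $\Lambda_2(\pi,\tau)-\Lambda_1(\pi,\tau)=2$, so $\tau=0$ by the case of equality in Theorem \ref{mono}.

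Hence $\tau_1,\tau_2\to0$, which gives $\lambda_1-M\to\frac14$ and $b\sqrt M\to\pi/2$. Now \eqref{Tprime} yields $\tau_1-\tau_2=b+o(b)$. Since $\partial_\tau\Lambda_2(\pi,0)=2/\pi$, Theorem \ref{mono} gives
\begin{align*}
\Gamma&=\Lambda_2(\ell,\tau_1)-\Lambda_1(\ell,\tau_1)-\frac{2b}\pi+o(b)\\
&\ge\frac{2\pi^2}{\ell^2}-\frac{2b}\pi+o(b)=2+\frac{2b}\pi+o(b).
\end{align*}
This is the required lower bound.

For the upper bound, take $U_b+p^2$ with $b$ chosen so that $p^2-h^2=M$. Again $b\sqrt M\to\pi/2$ and $\Gamma\to2$, so the same computation applies. For this potential $\tau_1=0$, and the inequality in the last display is an equality.
\end{proof}

\subsection{Other boundary conditions}

Write $\Gamma(V;\alpha,\beta)$ for the fundamental gap under \eqref{bc}, and define
\[
\gamma(\alpha):=\inf_{-\infty<\tau\le\infty}\Gamma(0;\alpha,\tau).
\]
This is a problem in one real variable, involving only the operator without potential. The idea of varying the Robin parameters together with $V$ comes from \cite{AK}.

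\begin{theorem}\label{robin}
For all $\alpha,\beta\in(-\infty,\infty]$,
\[
\inf_{V\in\mathcal S}\Gamma(V;\alpha,\beta)=\gamma\bigl(\min\{\alpha,\beta\}\bigr),
\]
and no nonconstant potential attains the infimum. The function $\gamma$ is positive and strictly increasing, with $\gamma(\infty)=2$ and
\[
\gamma(0)=\frac{s_1^2+s_2^2}{\pi^2}=0.9392\dots,
\]
where $s_1>0$ solves $s_1\tanh s_1=1$ and $s_2\in(\frac\pi2,\pi)$ solves $s_2\tan s_2=-1$.
\end{theorem}

\begin{proof}
By reflection we may assume $\alpha\le\beta$. We first minimize $\Gamma(V;\sigma,\tau)$ over all nonincreasing $V\in\mathcal S_M$, all $\sigma\in[\alpha,\infty]$ and all $\tau\in(-\infty,\infty]$. As $\tau\to-\infty$, we have $\lambda_1\le M+\lambda_1(0;\infty,\tau)\to-\infty$, whereas interlacing gives $\lambda_2\ge\lambda_1(0;\alpha,\infty)$. So a minimizer exists by compactness.

At a minimizer, $f=u_2/u_1$ is strictly decreasing, and it extends continuously to the end points, where $(u_2,u_2')=f\cdot(u_1,u_1')$. Since $\tau$ may be lowered, \eqref{FH} gives $f(\pi)^2\le1$, with equality if $\tau<\infty$. As $\int_0^\pi(f^2-1)u_1^2\,dx=0$, it follows that $f(0)>1$, and that $u_2^2-u_1^2$ changes sign exactly once, from positive to negative, at some point $\xi$.

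By \eqref{FH}, lowering $\sigma$ would decrease the gap, so $\sigma=\alpha$. Moving $V$ toward the constant $V(\xi)$ would also decrease it, unless $V$ is already constant. Thus the minimum is $\gamma(\alpha)>0$, and it requires both that $\sigma=\alpha$ and that $V$ be constant. In particular $\gamma$ is strictly increasing.

By Lemma \ref{structure}, a minimizer of $\Gamma(\,\cdot\,;\alpha,\beta)$ in $\mathcal S_M$ is monotone. Either it or its reflection is admissible in the problem just solved, with $(\sigma,\tau)=(\alpha,\beta)$ or $(\beta,\alpha)$, respectively. With Proposition \ref{exist}, this proves that $\Gamma(V;\alpha,\beta)\ge\gamma(\alpha)$ on $\mathcal S$, strictly for nonconstant $V$.

For sharpness, fix $\tau\in\mathbb R$ and let $V_\epsilon=c_\epsilon\chi_{(\pi-\epsilon,\pi)}\in\mathcal S$, where
\[
c_\epsilon=\frac{\tau-\beta}{\epsilon}\quad\text{if }\beta<\infty,\qquad
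c_\epsilon=-\Bigl(\frac{\pi}{2\epsilon}-\frac{2\tau}\pi\Bigr)^2\quad\text{if }\beta=\infty .
\]
Fix $\lambda$ and consider the solution that satisfies the boundary condition at $\pi$. For small $\epsilon$ it has no zero in $[\pi-\epsilon,\pi)$, and its logarithmic derivative at $\pi-\epsilon$ tends to $-\tau$. Its Pr\"ufer angle at $0$ therefore converges to the angle for $V=0$ with parameter $\tau$. These angles are strictly monotone in $\lambda$, so $\Gamma(V_\epsilon;\alpha,\beta)\to\Gamma(0;\alpha,\tau)$. By continuity, the infimum over finite $\tau$ is $\gamma(\alpha)$.

Theorem \ref{mono} gives $\gamma(\infty)=2$. For $\alpha=0$ the optimal $\tau$ is finite, since $\Gamma(0;0,\infty)=2>\Gamma(0;0,0)$. Hence $u_1(\pi)^2=u_2(\pi)^2$, which rules out $\tau=0$. For $\tau\ne0$ the eigenvalues are nonzero, and integration of the constant $u_j'^2+\lambda_ju_j^2$ over $(0,\pi)$ gives
\[
\frac{2}{u_j(\pi)^2}=\pi+\frac{\tau(1+\pi\tau)}{\lambda_j}.
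\]
It follows that $\tau=-1/\pi$, for which $\lambda_1=-s_1^2/\pi^2$ and $\lambda_2=s_2^2/\pi^2$.
\end{proof}

For boundary conditions other than Dirichlet we have treated only the fundamental gap. The optimal constants for the higher differences are not determined here in that case.

\end{document}
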